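\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\PP}{\mathbb P}
\newcommand{\hPP}{\hat{\mathbb P}}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Parameterizations of a Cubic Curve\\ from a Symmetric Quadratic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Couveignes and Kammerer found that an elliptic curve has infinitely many
parameterizations by cubic radicals, coming from rational curves that meet
its dual with even multiplicities. We give a short and elementary proof, by
repeatedly exchanging the two roots of a quadratic equation. It applies to
every elliptic curve over every field of characteristic prime to six.
\end{abstract}

\section{Introduction}\label{sec:intro}

Several cryptographic protocols require a deterministic map from a finite
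field to an elliptic curve. Shallue and van de Woestijne \cite{SW} gave one in
2006. In 2009, Icart \cite{icart} gave another, which only calls for field
operations and one cubic root, and so suits fields with $q\equiv 2\bmod 3$
elements. Kammerer, Lercier and Renault \cite{KLR} and Farashahi \cite{fara}
found formulae of the same kind for curves with a rational point of order
three. Couveignes and Kammerer \cite{CK} then explained these examples by
projective duality, and showed that there are infinitely many more. Our
purpose is to give a simpler proof of this last result.

We keep the terminology of \cite{CK}. Let $C$ be a smooth plane cubic over a
field $k$ of characteristic neither $2$ nor $3$. A {\it pseudo-parameterization}
of $C$ is a non-constant point $P_t$ of $C$ with coordinates in
$k(t,\sqrt[3]{R})$, for some $R\in k(t)$. Two of them are {\it equivalent} if
one is obtained from the other by a birational substitution $t\mapsto\phi(t)$.
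The line $UX+VY+WZ=0$ is the point $[U:V:W]$ of the dual plane $\hPP$, and the
tangents to $C$ form the {\it dual curve} $\hat C\subset\hPP$. A rational curve
$L\subset\hPP$ has {\it even intersection} with $\hat C$ if $\hat C$ cuts out on
the normalization $\PP^1$ of $L$ a divisor whose multiplicities are all even.
As in \cite{CK}, we assume that $C$ has a rational flex. A linear change of
coordinates over $k$ then gives it the equation
\begin{equation}\label{eq:C}
y^2=f(x),\qquad f(x)=x^3+ax+b,
\end{equation}
where $f$ has three distinct roots. Every elliptic curve over $k$ has such a
model.

\begin{theorem}\label{th:main}
There are infinitely many rational curves in $\hPP$, defined over $k$, that
have even intersection with $\hat C$ and give rise to pairwise inequivalent
pseudo-parameterizations of $C$. They can be taken to be families of lines
$y=tx+m(t)$ with $m\in k(t)$, the pseudo-parameterization being a point where
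this line meets $C$.
\end{theorem}

The proof in \cite[Section 7]{CK} takes place on the K3 surface that doubly
covers $\hPP$ with branch curve $\hat C$. It exhibits a lattice of rank $19$ in
the N\'eron-Severi group, finds the singular fibers of an elliptic fibration,
and deduces from the Shioda-Tate theorem that there are infinitely many
sections. The description of the fibers requires a non-zero modular invariant.
The same fibration had been studied over number fields by Fearnley, Kisilevsky
and Kuwata \cite[Proposition 4.6]{FKK}, for another purpose. They compute a
Weierstrass model of its Jacobian, run Tate's algorithm, and check that one
section has positive canonical height. More recently, Kohel, Roulleau and Sarti
\cite{KRS} determined the Mordell-Weil group of a second fibration on this
surface, for a generic complex cubic.

The proof below uses no surface, no group law and no height, and it treats all
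characteristics prime to six and all modular invariants at once. In
Section~\ref{sec:cubic} we write down a cubic polynomial, depending on two
parameters $u$ and $v$, that is solved by one cubic root. In
Section~\ref{sec:lines} we ask that it describe the intersection of $C$ with a
line of slope $t$. This amounts to one equation $\Phi(u,v)=0$, symmetric and
quadratic in each variable. In Section~\ref{sec:jump} we view its solutions as
the edges of a graph. Because $f$ has no double root, one vertex has a single
neighbour and all the others have zero or two. Such a graph has infinitely many
edges, and the theorem follows. Section~\ref{sec:ex} contains formulae and
examples, and recovers the sections of the K3 surface.

The pencil of lines with given slope already appears in \cite{icart,FKK,CK},
and our test for equivalence is that of \cite[Section 4]{CK}. Exchanging the
roots of a symmetric quadratic equation is the classical device of Markoff
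\cite{markoff}, now called Vieta jumping; see \cite[Section 5]{KN} for a recent
use of the graph of two such exchanges. The parity argument is in the spirit of
Zagier's proof of the two squares theorem \cite{zagier}. Our contribution is the
change of variables leading to $\Phi$, and the remark that the separability of
$f$ keeps the process from ever stopping.

We write $K=k(t)$ and we let $\bar k$ be an algebraic closure of $k$. Two
textbook facts will be used: the dual of a smooth cubic is an irreducible curve
of degree six, and every point of a genus one curve over $\bar k$ with
coordinates in $\bar k(t)$ is constant. See \cite{HKT} for instance.

\section{A family of cubic equations}\label{sec:cubic}

Let $u$ and $v$ be non-zero elements of $K$ and set
\begin{equation}\label{eq:h}
h(z)=z^3-3uvz-uv(u+v).
\end{equation}
For this polynomial the Tartaglia-Cardan formulae involve no square root. Let
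$\rho$ be a cubic root of $u^2v$ and set $\rho'=\rho^2/u$. Then $\rho\rho'=uv$
and $\rho^3+\rho'^3=uv(u+v)$. Expanding $(\rho+\rho')^3$ we find
\begin{equation}\label{eq:root}
h(\rho+\rho^2/u)=0.
\end{equation}
The discriminant of $h$ is
\begin{equation}\label{eq:disc}
108u^3v^3-27u^2v^2(u+v)^2=-27\bigl(uv(u-v)\bigr)^2.
\end{equation}

\section{Intersecting the cubic with a line of slope $t$}\label{sec:lines}

We first recall the equation of $\hat C$. The line $y=\tau x+\mu$ is the point
$[\tau:-1:\mu]$ of $\hPP$. It is tangent to $C$ exactly when the discriminant
$\Delta(\tau,\mu)$ of $f(x)-(\tau x+\mu)^2$ vanishes. With $s_1=\tau^2$,
$s_2=a-2\tau\mu$ and $s_3=\mu^2-b$ we have
\[\Delta=s_1^2(s_2^2-4s_1s_3)+18s_1s_2s_3-4s_2^3-27s_3^2,\]
which has degree at most six because $s_2^2-4s_1s_3$ has degree at most two.
So $\Delta(\tau,\mu)=G(\tau,-1,\mu)$, where $G=0$ is a suitably scaled equation
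of the sextic $\hat C$.

Now set $s=t^2/3$ and $x=s+z$, so that
\begin{equation}\label{eq:taylor}
f(s+z)=z^3+t^2z^2+Az+B,\qquad A=f'(s)=t^4/3+a,\qquad B=f(s).
\end{equation}
The intersection of $C$ with the line $y=tz+c$ is described by
\[f(s+z)-(tz+c)^2=z^3+(A-2tc)z+B-c^2.\]
This polynomial equals $h(z)$ if and only if $2tc=A+3uv$ and $c^2=B+uv(u+v)$.
We let the first condition define $c$. The second one becomes $\Phi(u,v)=0$,
where
\begin{equation}\label{eq:Phi}
\Phi(u,v)=(A+3uv)^2-4t^2\bigl(B+uv(u+v)\bigr).
\end{equation}
A solution of this equation thus provides the line $y=tx+m(t)$, with
\begin{equation}\label{eq:m}
m=c-ts=\frac{3a-t^4+9uv}{6t}.
\end{equation}
By Equation~(\ref{eq:root}) this line meets $C$ at the point
\begin{equation}\label{eq:P}
P_t=(x,tx+m),\qquad x=\frac{t^2}{3}+\rho+\frac{\rho^2}{u},\qquad
\rho=\sqrt[3]{u^2v}.
\end{equation}
We call $L\subset\hPP$ the image of $t\mapsto[t:-1:m(t)]$. This is the graph of
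$m$, hence a rational curve over $k$, and $t$ is a coordinate on its
normalization.

\begin{lemma}\label{lem:pairs}
Let $u$ and $v$ be distinct non-zero elements of $K$ with $\Phi(u,v)=0$. Then
$L$ has even intersection with $\hat C$, and $P_t$ is a pseudo-parameterization.
Different unordered pairs $\{u,v\}$ give different curves and inequivalent
pseudo-parameterizations.
\end{lemma}

By Equation~(\ref{eq:disc}), the fraction $G(t,-1,m)$ is a non-zero square in
$\bar k(t)$. The intersection multiplicity at any point of $\PP^1$, infinity
included, is
\[\ord G(t,-1,m)-6\min(\ord t,\,0,\,\ord m),\]
and this is even.

If $u^2v$ were a cube in $\bar k(t)$, the three choices of $\rho$ would give
three points of $C$ over $\bar k(t)$. These would be constant, whereas their
abscissae add up to $t^2$. So $\rho$ has degree three over $\bar k(t)$, and the
abscissa $x$ of $P_t$ does not lie in $\bar k(t)$. In particular $P_t$ is not
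constant.

The fraction $m$ determines $uv$ by Equation~(\ref{eq:m}), and then $u+v$ by
the relation $\Phi(u,v)=0$. So another pair gives a fraction $\tilde m\ne m$,
hence another curve. Let $\tilde P_t$ be the corresponding point. If
$P_t=\tilde P_{\phi(t)}$, for some choice of the cubic roots, then
\[tx+m(t)=\phi(t)x+\tilde m(\phi(t)).\]
Since $x\notin\bar k(t)$, this forces $\phi(t)=t$ and $m=\tilde m$, a
contradiction. \hfill$\Box$

\section{Jumping from root to root}\label{sec:jump}

It remains to find infinitely many pairs $\{u,v\}$. The only property of $f$
that we need is the following consequence of its separability.

\begin{lemma}\label{lem:sep}
No $\xi\in K$ satisfies $f'(\xi)^2=4t^2f(\xi)$ or
$f'(\xi)^2=(t^2+9\xi)f(\xi)$.
\end{lemma}

Suppose one of the two identities holds. If $\xi$ is constant, the coefficient
of $t^2$ shows that $f(\xi)=0$, and then $f'(\xi)=0$. Otherwise $\xi$ maps
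$\PP^1(\bar k)$ onto itself. Choose a root $e$ of $f$ different from
$\xi(\infty)$, and $t_0\in\bar k$ with $\xi(t_0)=e$. Evaluating the identity at
$t_0$ gives $f'(e)=0$. In both cases $f$ has a double root, which is excluded.
\hfill$\Box$

\begin{lemma}\label{lem:path}
There is an infinite sequence $u_0,u_1,u_2,\ldots$ of pairwise distinct non-zero
elements of $K$ such that $u_0=4t^2/9$ and $\Phi(u_n,u_{n+1})=0$ for every
$n\ge0$.
\end{lemma}

Call two elements $u$ and $v$ of $K$ {\it neighbours} if $\Phi(u,v)=0$. This
relation is symmetric. To count the neighbours of $u$ we set $\xi=s-u$.
Equation~(\ref{eq:taylor}) gives
\[f(\xi)=B-Au+t^2u^2-u^3,\qquad f'(\xi)=A-2t^2u+3u^2,\]
and we deduce
\begin{align}
\Phi(u,u+d)&=(A+3u^2+3ud)^2-4t^2(B+2u^3+3u^2d+ud^2)\nonumber\\
&=u(9u-4t^2)\,d^2+6uf'(\xi)\,d+\bigl(f'(\xi)^2-4t^2f(\xi)\bigr).\label{eq:quad}
\end{align}
Since $9u-4t^2=-(t^2+9\xi)$, the discriminant of this trinomial in $d$ is
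\[16t^2u\,\bigl(f'(\xi)^2-(t^2+9\xi)f(\xi)\bigr).\]
By Lemma~\ref{lem:sep}, the constant term of (\ref{eq:quad}) never vanishes, and
the discriminant vanishes only for $u=0$. This has three consequences.
\begin{itemize}
\item No element is its own neighbour, and $0$ has no neighbour at all.
\item The element $u_0=4t^2/9$ has exactly one neighbour $u_1$. Indeed the
coefficient of $d^2$ vanishes and the discriminant does not, so (\ref{eq:quad})
has degree one.
\item Any other element that has a neighbour has exactly two. Indeed
(\ref{eq:quad}) then has degree two and distinct roots, and if one root lies in
$K$ so does the other.
\end{itemize}
Assume that $u_0,\ldots,u_n$ have been constructed, with $n\ge1$. Then $u_n$ has
exactly one neighbour $u_{n+1}$ besides $u_{n-1}$. It is neither $0$ nor $u_n$.
Nor is it $u_i$ with $i\le n-2$, because all the neighbours of such a $u_i$ are
already found among $u_0,\ldots,u_{n-1}$. So the sequence goes on for ever.
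\hfill$\Box$

\medskip
The pairs $\{u_n,u_{n+1}\}$ are all different. Applying Lemma~\ref{lem:pairs} to
them completes the proof of Theorem~\ref{th:main}. \hfill$\Box$

\section{Formulae and examples}\label{sec:ex}

Nothing in this section is needed for the proof. We make the construction
explicit and relate it to the objects in \cite{CK}.

\paragraph{The recurrence}
Solving the linear equation $\Phi(u_0,v)=0$, and adding the two roots of
$\Phi(u_n,v)=0$, we find
\[u_1=\frac{3(t^8+18at^4+108bt^2-27a^2)}{8t^2(t^4+27a)},\qquad
u_{n+1}=\frac{4t^2u_n-2t^4-6a}{9u_n-4t^2}-u_{n-1}.\]
Call $m_n$ the fraction (\ref{eq:m}) attached to $\{u_n,u_{n+1}\}$. The first
one is
\[m_0=\frac{t^8+6at^4+324bt^2+81a^2}{12t(t^4+27a)}.\]
After the substitution $t\mapsto-1/t$, this is the curve of degree eight that
closes \cite{CK}.

\paragraph{Sections of the K3 surface}
Over $\bar k$, the K3 surface of \cite{CK} is the minimal model of
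$\delta^2=-3\Delta(\tau,\mu)$. Its elliptic fibration comes from the lines
through the cusp $[0:0:1]$ of $\hat C$, so it is given by the function $\tau$.
By Equation~(\ref{eq:disc}) the maps
\[t\mapsto(\tau,\mu,\delta)=\bigl(t,\;m_n,\;9u_nu_{n+1}(u_n-u_{n+1})\bigr)\]
are sections of this fibration. They are pairwise distinct, and defined over $k$
on this model. Their images are smooth rational curves, of self-intersection
$-2$ by adjunction. So we also obtain the result in the form it takes in
\cite[Section 7]{CK}.

\paragraph{Multiples of a pseudo-parameterization}
Composing one pseudo-parameterization with the multiplications on $C$ does not
by itself prove Theorem~\ref{th:main}. This operation does not preserve slopes
in general, and it need not produce any new curve in $\hPP$. For example, on
$y^2=x^3+b$ the conjugates of $(\sqrt[3]{t^2-b},t)$ are its images under the
automorphisms $(x,y)\mapsto(\zeta x,y)$ with $\zeta^3=1$. The same then holds for
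its non-zero multiples, so they all come from the pencil of horizontal lines.

\paragraph{The three earlier examples}
These are treated in \cite[Section 6]{CK}, and each can be checked in a few
lines. Taking $c=A/(2t)$ in Section~\ref{sec:lines} leaves the pure cubic
$z^3+B-c^2$. This is Icart's formula, and it amounts to dropping the term $9uv$
in Equation~(\ref{eq:m}).

The other two concern the Hessian form $F=X^3+Y^3+Z^3-3\alpha XYZ$ with
$\alpha^3\ne1$. On the line $X=t(Y-\alpha tZ)$ we have
\[F=(1+t^3)(Y-\alpha tZ)^3+(1+\alpha^3t^3)Z^3,\]
whence Farashahi's formula. Finally set $\beta=\alpha^2+\alpha+1$ and
$\gamma=\alpha+2$, and assume $\gamma\ne0$. On the pencil of lines that
\cite{CK} relates to \cite{KLR} we have
\[F\bigl(z+1,\;z-\lambda,\;\lambda-1-(\alpha+1)z\bigr)
=(1-\alpha)\bigl(\beta z^3+3\gamma\lambda z+3\lambda(1-\lambda)\bigr).\]
This is proportional to $h(z)$ as soon as $\lambda=-\beta uv/\gamma$ and
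$\gamma^2(u+v)=3\gamma+3\beta uv$. The last equation is linear in $v$. So $v$ and
$\lambda$ are rational fractions in $u$, and Equation~(\ref{eq:root}) gives a
pseudo-parameterization with parameter $u$.

\begin{thebibliography}{99}

\bibitem{CK}
J.-M. Couveignes and J.-G. Kammerer.
The geometry of flex tangents to a cubic curve and its parameterizations.
{\it J. Symbolic Comput.} 47 (2012), 266--281. arXiv:1101.3630.

\bibitem{fara}
R. R. Farashahi.
Hashing into Hessian curves.
In {\it AFRICACRYPT 2011}, LNCS 6737, Springer, 2011.

\bibitem{FKK}
J. Fearnley, H. Kisilevsky and M. Kuwata.
Vanishing and non-vanishing Dirichlet twists of $L$-functions of elliptic curves.
{\it J. London Math. Soc.} 86 (2012), 539--557. Numbering as in arXiv:0711.1771.

\bibitem{HKT}
J. W. P. Hirschfeld, G. Korchm\'aros and F. Torres.
{\it Algebraic Curves over a Finite Field}.
Princeton University Press, 2008.

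\bibitem{icart}
T. Icart.
How to hash into elliptic curves.
In {\it CRYPTO 2009}, LNCS 5677, Springer, 2009.

\bibitem{KLR}
J.-G. Kammerer, R. Lercier and G. Renault.
Encoding points on hyperelliptic curves over finite fields in deterministic
polynomial time.
In {\it Pairing 2010}, LNCS 6487, Springer, 2010. arXiv:1005.1454.

\bibitem{KN}
N. Kingsbury-Neuschotz.
Strong approximation for the relative character variety of the four-times
punctured sphere. arXiv:2603.04096.

\bibitem{KRS}
D. Kohel, X. Roulleau and A. Sarti.
A special configuration of 12 conics and generalized Kummer surfaces.
arXiv:2004.11421.

\bibitem{markoff}
A. Markoff.
Sur les formes quadratiques binaires ind\'efinies (second m\'emoire).
{\it Math. Ann.} 17 (1880), 379--399.

\bibitem{SW}
A. Shallue and C. van de Woestijne.
Construction of rational points on elliptic curves over finite fields.
In {\it ANTS VII}, LNCS 4076, Springer, 2006.

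\bibitem{zagier}
D. Zagier.
A one-sentence proof that every prime $p\equiv1\pmod 4$ is a sum of two squares.
{\it Amer. Math. Monthly} 97 (1990), 144.

\end{thebibliography}

\end{document}
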